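# A short solution of the LQ problem for the heat equation with Dirichlet boundary control and noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabbri and Goldys solved the linear-quadratic problem for the heat equation on a half-line with control and white noise in the Dirichlet condition. We give a shorter proof that also establishes the two main results they import: analyticity of the heat semigroup on the weighted space, and well-posedness of the Riccati equation. Taking the predicted output as the state removes all unbounded operators from the optimization. The Riccati operator is then given by one inverse, and the optimal control by one Wiener integral. We also correct a factor $1/2$ in the value formula of the arXiv version.

## 1. The theorem

We use the setting of [FG], and the numbering of its arXiv version. Fix $T>0$, $\lambda>0$, $\theta\in(0,1)$ and
$$\tfrac12<\alpha<\tfrac12+\tfrac\theta4,\qquad \beta=1-\alpha<\tfrac12 .$$
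Let $H=L^2((0,\infty);\rho\,d\xi)$, where $\rho(\xi)=\xi^{1+\theta}$ or $\rho(\xi)=\min(1,\xi^{1+\theta})$. Let $S(t)f(\xi)=\int_0^\infty k_t(\xi,\eta)f(\eta)\,d\eta$ be the Dirichlet heat semigroup, with
$$k_t(\xi,\eta)=g_t(\xi-\eta)-g_t(\xi+\eta),\qquad g_t(r)=(4\pi t)^{-1/2}e^{-r^2/4t}.$$

Lemma 1 below shows that $S$ is a bounded analytic semigroup on $H$. Let $A$ be its generator, $\Lambda=\lambda-A$, and $\psi(\xi)=e^{-\sqrt\lambda\,\xi}$. Lemma 2 shows that $E=\Lambda^\alpha\psi$ exists in $H$. For a vector $v$, we write $v^*$ for the functional $\langle v,\cdot\rangle$.

**The control problem.** Let $W$ be a real Brownian motion, $\tau\in[0,T]$ and $x_0\in H$. A *control* is a real progressively measurable process $u$ with $\mathbb E\int_\tau^Tu^2dt<\infty$. Controls equal $dt\otimes\mathbb P$-a.e. are identified. The mild solution of the heat equation with boundary value $u+\dot W$ is
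$$x(t)=S(t-\tau)x_0+\int_\tau^t b(t-s)\,\bigl(u(s)\,ds+dW(s)\bigr),\tag{1}$$
where $b(t)=\Lambda S(t)\psi=\Lambda^\beta S(t)E$. Given a Hilbert space $Y$, an operator $C\in\mathcal L(H,Y)$ and a self-adjoint $G\ge0$ in $\mathcal L(H)$, we minimize
$$J(u)=\mathbb E\Bigl[\int_\tau^T\bigl(|Cx(t)|^2+u(t)^2\bigr)dt+\langle Gx(T),x(T)\rangle\Bigr].$$

**The Riccati equation** [FG, Definitions 3.2 and 3.3]. Let $\mathcal C$ be the class of strongly continuous families $P(t)$, $0\le t\le T$, of bounded self-adjoint operators such that:

- $V_P(t)=(\Lambda^*)^\beta P(t)$ belongs to $\mathcal L(H)$ and is norm continuous for $t\in[0,T)$;
- $(T-t)^\beta V_P(t)\to0$ strongly as $t\uparrow T$.

Put $K_P=E^*V_P$. A *Riccati solution* is a $P\in\mathcal C$ with $P(T)=G$ such that, for $x,y\in\operatorname{dom}A$ and $0<t<T$,
$$\frac d{dt}\langle Px,y\rangle=-\langle PAx,y\rangle-\langle Px,Ay\rangle-\langle Cx,Cy\rangle+(K_Px)(K_Py).\tag{2}$$

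**Theorem.**

**(a)** *There is exactly one Riccati solution $P$, and $P\ge0$. For $t<T$, the operator $V_P(t)\Lambda^\beta$ has a bounded extension $\Pi(t)$, and $q(t)=\langle\Pi(t)E,E\rangle$ is integrable on $(0,T)$.*

**(b)** *For every $(\tau,x_0)$ there is exactly one optimal pair $(\bar u,\bar x)$. It is the unique control–state pair satisfying*
$$\bar u(t)=-E^*V_P(t)\bar x(t),$$
*and the minimal cost is*
$$J(\bar u)=\langle P(\tau)x_0,x_0\rangle+\int_\tau^Tq(t)\,dt.\tag{3}$$

Part (b) is the main theorem of [FG], Theorem 3.7. There $q(t)$ is written $\langle\Lambda\psi,P(t)\Lambda\psi\rangle$; the proof of their Lemma 3.5 interprets this expression as above. The arXiv version has $q/2$ in place of $q$ in (3). Section 6 shows that this factor is a slip.

## 2. Previous work and what is new

Da Prato and Zabczyk [DZ1] showed that Dirichlet boundary noise does not give an $L^2$-valued solution. Alòs and Bonaccorsi [AB] obtained solutions in weighted spaces. The only earlier proof of the theorem that I know is that of [FG]. The later stochastic LQ theory of [HLLMT] allows unbounded control operators, but assumes bounded noise operators. Lindemulder and Veraar [LV] prove analyticity by kernel estimates for power weights, in the more general $L^p$ setting.

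What is new here is the proof, together with the corrected constant. The two proofs compare as follows.

| Step | In [FG] | Here |
|---|---|---|
| Analyticity on $H$ | Deduced from Krylov's estimates [K] | One Hilbert–Schmidt bound for both weights |
| $\psi\in\operatorname{dom}\Lambda^\alpha$ | Real interpolation and three Gaussian integrals | Scaling and a Laplace transform |
| Riccati equation | Quoted from [BDDM] | An explicit formula and a short uniqueness estimate |
| Closed loop | Contraction argument | A Wiener integral |
| Optimality and value | Regularization, Itô's formula in $\operatorname{dom}A$, two limits | One orthogonality identity |
| Integrability of $q$ | Three estimates from the mild Riccati equation | Immediate from the formula |

Several ingredients have antecedents.

- Comparing a weighted integral operator with the unweighted one goes back to Stein [S].
- Predicted trajectories serve as states in Volterra problems [VZ, WYZ]. Abi Jaber and Neuman [AN] combine them with an explicit operator inverse to solve a Riccati equation for optimal liquidation.
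- Least-squares formulas for Riccati operators are classical [LT], as is the inverse-Gramian solution of terminal-cost problems [BH].
- The martingale in Lemma 3 is the adjoint process of the stochastic maximum principle [B].

**Background used.** We use the elementary properties of Hilbert-valued Wiener integrals, the stochastic Fubini theorem and Kolmogorov's continuity criterion [DZ2, Chapters 3–4].

We also use the following textbook facts about a bounded analytic semigroup on a Hilbert space; see [P, §2.6]. For $0\le\gamma\le1$, the powers $\Lambda^\gamma$ are closed and densely defined, commute with $S(t)$, obey the law of exponents, and satisfy $(\Lambda^\gamma)^*=(\Lambda^*)^\gamma$. The operator $\Lambda^\gamma S(t)$ is bounded and norm continuous for $t>0$, with
$$\|\Lambda^\gamma S(t)\|\le c\,(1+t^{-\gamma}).\tag{4}$$
Constants $c$ may change from line to line. No result from control theory or weighted PDE theory is used.

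## 3. The weighted space

**Lemma 1.** *$S$ is a bounded analytic $C_0$-semigroup on $H$.*

*Proof.* Complexify, and let $z\ne0$ with $|\arg z|\le\pi/4$. Put $w=\sqrt\rho$. Since $w(\xi)$ is nondecreasing and $w(\xi)/\xi$ is nonincreasing, $w(\xi)/w(\eta)$ lies between $1$ and $\xi/\eta$.

Multiplication by $w$ maps $H$ isometrically onto $L^2=L^2(0,\infty)$. It turns $S(z)$ into $S_0(z)+D(z)$, where $S_0$ is the usual contractive Dirichlet heat semigroup on $L^2$, and $D(z)$ has kernel $k_z(\xi,\eta)\,(w(\xi)/w(\eta)-1)$. This kernel is bounded in modulus by
$$d_z(\xi,\eta)=|k_z(\xi,\eta)|\,|\xi-\eta|/\eta .$$

By scaling, $\iint d_z^2\,d\xi\,d\eta$ does not depend on $|z|$. For $|z|=1$ and $r=\xi-\eta$,
$$|k_z|=|g_z(r)|\,|1-e^{-\xi\eta/z}|\le e^{-r^2/6}\min(2,\xi\eta).$$
As $\xi\le\eta+|r|$, it follows that
$$d_z\le 2|r|(1+|r|)\,e^{-r^2/6}\min(1,1/\eta).$$
The right side is square integrable in $(r,\eta)\in\mathbb R\times(0,\infty)$. Hence $D(z)$ is uniformly bounded in Hilbert–Schmidt norm, and $S(z)$ is uniformly bounded on $H$.

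The remaining properties need only be checked on dense sets. The semigroup law holds on $H\cap L^2$, and $\langle S(z)f_1,f_2\rangle$ is holomorphic for $f_1,f_2\in C_c(0,\infty)$. If $f\in L^2$ vanishes on $(0,\varepsilon)$, Young's inequality gives
$$\|D(z)f\|_{L^2}\le\frac2\varepsilon\,\|f\|_{L^2}\int_{\mathbb R}|r\,g_z(r)|\,dr\le\frac{c\,|z|^{1/2}}\varepsilon\|f\|_{L^2}.$$
So strong continuity at $0$ follows from that of $S_0$. ∎

**Lemma 2.** *$\psi\in\operatorname{dom}\Lambda^\alpha$.*

*Proof.* Let $p_t(\xi)=-2g_t'(\xi)=t^{-1}p_1(\xi/\sqrt t)$. Since $\rho\le\xi^{1+\theta}$, scaling gives $|p_t|_H\le c\,t^{\theta/4-1/2}$. The operator $S(s)$ convolves odd extensions with $g_s$, so $p_t=S(t/2)p_{t/2}$. By (4),
$$|\Lambda^\alpha p_t|_H\le c\,(1+t^{-\alpha})\,t^{\theta/4-1/2}.$$
Both bounds are integrable against $e^{-\lambda t}dt$, because $\alpha<\frac12+\frac\theta4$. The claim follows from the closedness of $\Lambda^\alpha$ and the classical Laplace transform
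$$\int_0^\infty e^{-\lambda t}p_t(\xi)\,dt=\int_0^\infty \frac{\xi\,e^{-\lambda t-\xi^2/4t}}{2\sqrt\pi\,t^{3/2}}\,dt=e^{-\sqrt\lambda\,\xi}.\qquad∎$$

By (4), $|b(t)|\le ct^{-\beta}$ on $(0,T]$. Thus $b\in L^2(0,T;H)$ and (1) is well defined.

The state also has a continuous version, which we use from now on. Indeed, $|b'(t)|=|AS(t/2)b(t/2)|\le ct^{-1-\beta}$. Setting $b(t)=0$ for $t\le0$ and splitting the integral at $t=h$, we get
$$\int_{-h}^{T-h}|b(t+h)-b(t)|^2dt\le ch^{1-2\beta}.$$
The control term in (1) is therefore continuous by Cauchy–Schwarz, and the Gaussian noise term by Kolmogorov's criterion.

## 4. A control problem without a semigroup

Let $\mathcal Z$ be a separable real Hilbert space, and let $\ell:[0,T)\to\mathcal Z$ be continuous and square integrable. Define
$$R(t)=\Bigl(I+\int_t^T\ell(s)\ell(s)^*\,ds\Bigr)^{-1}.\tag{5}$$
Then $R$ is self-adjoint, norm continuous on $[0,T]$ and $C^1$ on $[0,T)$, with
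$$0\le R\le I,\qquad R(T)=I,\qquad (R^{-1})'=-\ell\ell^*,\qquad R'=R\ell\ell^*R.\tag{6}$$
Both derivatives have integrable norm.

**Lemma 3.** *Fix $z_0\in\mathcal Z$. For a control $u$, put*
$$Z(t)=z_0+\int_\tau^t\ell\,(u\,ds+dW),\qquad F(u)=\mathbb E\Bigl[|Z(T)|^2+\int_\tau^Tu^2dt\Bigr].$$
*Exactly one control $\bar u$ satisfies the feedback law $u=-\langle R\ell,Z\rangle$. It is the unique minimizer of $F$, and*
$$F(\bar u)=\langle R(\tau)z_0,z_0\rangle+\int_\tau^T\langle R\ell,\ell\rangle\,dt .$$

*Proof.* Define
$$M(t)=R(\tau)z_0+\int_\tau^tR\ell\,dW,\qquad \bar u(t)=-\langle\ell(t),M(t)\rangle.\tag{7}$$
Since $M$ is a square-integrable martingale and $\ell\in L^2$, the process $\bar u$ is a control. Let $\bar Z$ be its state.

*Feedback.* We use (6) and the product rule with a deterministic, absolutely continuous factor. First,
$$d(R^{-1}M)=\ell\,(\bar u\,dt+dW).$$
So $\bar Z=R^{-1}M$. Hence $\bar u$ satisfies the feedback law, and $\bar Z(T)=M(T)$. Conversely, for any control,
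$$d(RZ)=R\ell\,\bigl[(u+\langle R\ell,Z\rangle)\,dt+dW\bigr].$$
Thus the feedback law forces $RZ=M$, and so $u=\bar u$.

*Optimality.* Every control $v$ is adapted, so the martingale property gives
$$\mathbb E\Bigl\langle M(T),\int_\tau^T\ell v\,dt\Bigr\rangle=\mathbb E\int_\tau^T\langle M(t),\ell(t)\rangle\,v(t)\,dt=-\mathbb E\int_\tau^T\bar u\,v\,dt.\tag{8}$$
The cross terms in $F(\bar u+v)$ therefore cancel:
$$F(\bar u+v)=F(\bar u)+\mathbb E\Bigl|\int_\tau^T\ell v\,dt\Bigr|^2+\mathbb E\int_\tau^Tv^2dt .$$
So $\bar u$ is the unique minimizer.

*Value.* By (8) with $v=\bar u$,
$$F(\bar u)=\mathbb E\Bigl\langle M(T),\bar Z(T)-\int_\tau^T\ell\bar u\,dt\Bigr\rangle=\mathbb E\Bigl\langle M(T),z_0+\int_\tau^T\ell\,dW\Bigr\rangle .$$
Now use (7) and the Itô isometry. ∎

## 5. Proof of the theorem

### 5.1. The formula for $P$

Replacing $Y$ by the closure of the range of $C$, we may assume that $Y$ is separable. Let $\mathcal Z=L^2(0,T;Y)\oplus H$, and write $s$ for the variable in the first summand. Define operators from $H$ to $\mathcal Z$ by
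$$\begin{aligned}
O(t)x&=\bigl(\mathbf 1_{s>t}\,CS(s-t)x,\ G^{1/2}S(T-t)x\bigr),&&0\le t\le T,\\
N(t)x&=\bigl(\mathbf 1_{s>t}\,C\Lambda^\beta S(s-t)x,\ G^{1/2}\Lambda^\beta S(T-t)x\bigr),&&0\le t<T.
\end{aligned}$$
Thus $O(t)x$ is the future output of the unforced system started from $x$ at time $t$.

By (4), the functions $S$ and $\Lambda^\beta S$ belong to $L^2(0,T;\mathcal L(H))$. Translation is continuous in $L^2$, so the first components of $O$ and $N$ are norm continuous in $t$ and tend to $0$ as $t\uparrow T$. Taking the second components into account, we obtain:

- $O$ and $O^*$ are strongly continuous on $[0,T]$;
- $O$ and $N$ are norm continuous on $[0,T)$, and $\|N(t)\|\le c(T-t)^{-\beta}$.

Section 4 therefore applies to
$$\ell(t)=N(t)E=\bigl(\mathbf 1_{s>t}\,Cb(s-t),\ G^{1/2}b(T-t)\bigr).$$
With $R$ given by (5), define
$$\boxed{P(t)=O(t)^*R(t)\,O(t).}$$

On $\operatorname{dom}\Lambda^\beta$ we have $O\Lambda^\beta=N$. By the definition of the adjoint, $(\Lambda^*)^\beta O^*=N^*$ on all of $\mathcal Z$. Hence, for $t<T$,
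$$V_P=N^*RO,\qquad \Pi=N^*RN,\qquad K_Px=\langle R\ell,Ox\rangle,\qquad q=\langle R\ell,\ell\rangle.\tag{9}$$
In particular $0\le q\le|\ell|^2$, so $q$ is integrable.

Call $(f,0)\in\mathcal Z$ *past at time $t$* if $f$ vanishes on $(t,T)$. The definitions give:

> **(∗)** A vector that is past at time $t$ is orthogonal to the range of $O(t)$ and to $\ell(r)$ for $t\le r<T$. It is therefore fixed by $R(t)$.

### 5.2. The optimal control

Take $z_0=O(\tau)x_0$ in Lemma 3. Let $u$ be any control and $x$ its state. For $s\ge\tau$, put
$$x_t(s)=S(s-\tau)x_0+\int_\tau^{\min(s,t)}b(s-r)\,\bigl(u(r)\,dr+dW(r)\bigr).$$
The ordinary and stochastic Fubini theorems, applied to the square-integrable kernel $b$, give
$$Z(t)=\bigl(\mathbf 1_{s>\tau}\,Cx_t(s),\ G^{1/2}x_t(T)\bigr).$$
By (1), $x_t(s)=x(s)$ for $s\le t$. For $s\ge t$ we have $x_t(s)=S(s-t)x(t)$, because $b(s-r)=S(s-t)b(t-r)$. Thus
$$Z(t)=\bigl(\mathbf 1_{(\tau,t)}\,Cx(\cdot),\,0\bigr)+O(t)x(t).\tag{10}$$

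At $t=T$, this shows that $F(u)=J(u)$. The first term in (10) is past at time $t$, so (∗) and (9) give
$$\langle R(t)\ell(t),Z(t)\rangle=K_P(t)x(t).$$
Finally, $\langle R(\tau)z_0,z_0\rangle=\langle P(\tau)x_0,x_0\rangle$ and $\langle R\ell,\ell\rangle=q$. Lemma 3 is now exactly statement (b) for our $P$. It remains to show that $P$ is the unique Riccati solution.

### 5.3. $P$ is a Riccati solution

By §5.1, $P$ is nonnegative and strongly continuous, $P(T)=G$, and $V_P$ is norm continuous on $[0,T)$.

As $h\downarrow0$, the operators $h^\beta(\Lambda^\beta S(h))^*$ are uniformly bounded and tend to zero on the dense set $\operatorname{dom}(\Lambda^*)^\beta$. So they tend to zero strongly. Since the first component of $N(t)$ tends to zero in norm, $(T-t)^\beta N(t)^*$ is uniformly bounded and tends to zero strongly as $t\uparrow T$. Moreover $R(t)O(t)x$ converges, so (9) gives $(T-t)^\beta V_P(t)x\to0$. Thus $P\in\mathcal C$.

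For $x\in\operatorname{dom}A$, add a past vector to $O(t)x$:
$$\tilde x(t)=O(t)x+(\mathbf 1_{s\le t}\,Cx,\,0)=\bigl(CS((s-t)^+)x,\ G^{1/2}S(T-t)x\bigr).$$
The identity $S(a)x=x+\int_0^aS(r)Ax\,dr$ gives $\tilde x(t)=\tilde x(T)+\int_t^TO(r)Ax\,dr$. Hence $\tilde x'=-OAx$.

Define $\tilde y$ in the same way for $y\in\operatorname{dom}A$. By (∗),
$$\langle P(t)x,y\rangle+t\,\langle Cx,Cy\rangle=\langle R(t)\tilde x(t),\tilde y(t)\rangle .$$
By (6), the derivative of the right side is
$$\langle R\ell,\tilde x\rangle\langle R\ell,\tilde y\rangle-\langle ROAx,\tilde y\rangle-\langle R\tilde x,OAy\rangle .$$
By (∗), we may replace $\tilde x,\tilde y$ here by $Ox,Oy$. The result is
$$(K_Px)(K_Py)-\langle PAx,y\rangle-\langle Px,Ay\rangle,$$
which proves (2).

### 5.4. Uniqueness of the Riccati solution

Let $P_1,P_2$ be Riccati solutions. Put
$$\Delta=P_1-P_2,\qquad K_i=K_{P_i},\qquad \Gamma=K_1^*K_1-K_2^*K_2 .$$
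The uniform boundedness principle gives $\|V_{P_i}(t)\|\le c(T-t)^{-\beta}$. So $m=\|K_1\|+\|K_2\|$ and $\delta=\|K_1-K_2\|$ belong to $L^2(0,T)$, and $\|\Gamma\|\le m\delta$ is integrable.

For $x,y\in\operatorname{dom}A$, differentiate $s\mapsto\langle\Delta(s)S(s-t)x,S(s-t)y\rangle$ using (2). The terms containing $A$ or $C$ cancel. Since $\Delta(T)=0$,
$$\langle\Delta(t)x,y\rangle=-\int_t^T\langle\Gamma(s)S(s-t)x,S(s-t)y\rangle\,ds.\tag{11}$$
By density, this holds for all $x,y\in H$. Take $y=\Lambda^\beta v$ with $v\in\operatorname{dom}\Lambda^\beta$. The left side becomes $\langle(V_{P_1}-V_{P_2})(t)x,v\rangle$, so (4) yields
$$\delta(t)\le|E|\,\|V_{P_1}(t)-V_{P_2}(t)\|\le c\int_t^T(s-t)^{-\beta}m(s)\delta(s)\,ds .$$

Suppose that $\delta=0$ a.e. on $(a,T)$, which is vacuously true for $a=T$. On $U=(a-\varepsilon,a)\cap(0,T)$, the Minkowski and Cauchy–Schwarz inequalities give
$$\|\delta\|_{L^2(U)}\le c\,\varepsilon^{1/2-\beta}\,\|m\|_{L^2(0,T)}\,\|\delta\|_{L^2(U)} .$$
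For a small $\varepsilon$ independent of $a$, this forces $\delta=0$ a.e. on $U$. After finitely many steps, $\delta=0$ a.e. on $(0,T)$. Then $\Gamma=0$ a.e., and (11) gives $P_1=P_2$. The theorem is proved. ∎

## 6. The constant in the value formula

In the proof of [FG, Proposition 3.6], the Hessian of $\langle Px,x\rangle$ is $2P$. The factor $2$ should cancel the $1/2$ in Itô's formula, but the arXiv text retains the $1/2$. I have not compared the journal version. The following check, independent of Lemma 3, shows that (3) with $q/2$ is false.

Take $C=0$, $G=I$ and $x_0=0$. Choose $\tau<T$ so close to $T$ that $\kappa=\int_0^{T-\tau}|b|^2dt<1$. We have $\kappa>0$, because $\Lambda^{-1}b(t)\to\psi\ne0$ as $t\downarrow0$. By (1) and Cauchy–Schwarz, every control satisfies
$$\Bigl|\int_\tau^Tb(T-s)\,dW(s)\Bigr|^2\le\bigl(|x(T)|+\sqrt\kappa\,\|u\|_{L^2(\tau,T)}\bigr)^2\le(1+\kappa)\bigl(|x(T)|^2+\|u\|_{L^2(\tau,T)}^2\bigr).$$
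Taking expectations gives $\inf J\ge\kappa/(1+\kappa)>\kappa/2$. On the other hand, (9) gives $q(t)\le|b(T-t)|^2$, so $\frac12\int_\tau^Tq\,dt\le\kappa/2$.
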